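\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tilt}{tilt}
\DeclareMathOperator{\Coker}{Coker}
\renewcommand{\mod}{\mathsf{mod}\,}
\newcommand{\add}{\mathsf{add}\,}
\newcommand{\Add}{\mathsf{Add}\,}
\newcommand{\thick}{\mathsf{thick}\,}
\newcommand{\per}{\mathsf{per}\,}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\HH}{\mathcal{H}}
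\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\numberwithin{equation}{section}

\begin{document}
\title{Minimal tilting modules and the number of Ext-injective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama and Zhang proved that the tilting modules of projective dimension at most $n$ over a finite dimensional algebra $\Lambda$ have a minimal element exactly when the category $\PP_n(\Lambda)$ of modules of projective dimension at most $n$ is contravariantly finite. We show that it suffices to approximate one explicit module, and we answer their question on the extension closure of $n$-th cosyzygies. If $n\le2$, or if $\Lambda$ is quasi $(n-2)$-Gorenstein, we show that it even suffices to count the Ext-injective modules in $\PP_n(\Lambda)$. The key result is that a self-orthogonal module of projective dimension at most two has at most $|\Lambda|$ non-isomorphic indecomposable summands, with equality exactly when it is tilting. In particular, an algebra of self-injective dimension at most two on one side is Iwanaga-Gorenstein. Explicit examples show that the bound and the counting criterion both fail in projective dimension three.
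\end{abstract}
\maketitle

\section{Introduction}

Let $\Lambda$ be a finite dimensional algebra. A module $T\in\mod\Lambda$ is \emph{self-orthogonal} if $\Ext^{>0}_\Lambda(T,T)=0$. It is \emph{tilting} if, in addition, $\pd T<\infty$ and $\Lambda$ has a finite coresolution by modules in $\add T$. We write $\tilt_n\Lambda$ for the set of tilting modules of projective dimension at most $n$, two of them being identified if they have the same additive closure. It is ordered by setting $T\ge U$ when $\Ext_\Lambda^{>0}(T,U)=0$. We write $\PP_n(\Lambda)$ for the category of modules of projective dimension at most $n$. For $n=\infty$, both notations refer to finite projective dimension.

Extending work of Happel and Unger \cite{HU1,HU2}, Iyama and Zhang showed that $\tilt_n\Lambda$ has a minimal element if and only if $\PP_n(\Lambda)$ is contravariantly finite, and that this element is then the minimum \cite[Theorem 1.2]{IZ}. They constructed it when $\Lambda$ is \emph{quasi $n$-Gorenstein}, which means that the terms of the minimal injective resolution of $\Lambda$ satisfy $\pd I^i(\Lambda)\le i+1$ for $i<n$ \cite[Theorem 1.1]{IZ}.

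They also considered the smallest subcategory $\YY_n(\Lambda)$ that contains the injective modules and all $n$-th cosyzygies and is closed under extensions and direct summands. They proved that a minimal element exists if $\YY_n(\Lambda)$ is covariantly finite, and left the converse open \cite[after Proposition 3.10]{IZ}. Our first result proves the converse and describes the minimum with no hypothesis on $\Lambda$.

\begin{theorem}[Theorem \ref{test}]\label{A}
For an algebra $\Lambda$ and an integer $n\ge0$, the following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $\tilt_n\Lambda$ has a minimal element.
\item The module $\DD\Lambda\oplus\Omega^{-n}(\Lambda/\rad\Lambda)$ has a right $\PP_n(\Lambda)$-approximation.
\item $\YY_n(\Lambda)$ is covariantly finite.
\end{enumerate}
In this case the source $T$ of the minimal approximation in {\rm(2)} is the minimum of $\tilt_n\Lambda$, and $T^\bot=\YY_n(\Lambda)$.
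\end{theorem}

The closest earlier result is due to Huard and Smith \cite[Theorem 8]{HS}. They showed that $\PP_\infty(\Lambda)$ is contravariantly finite exactly when its Ext-injective modules form a tilting module, and that this module is then obtained by approximating $\DD\Lambda$.

One would prefer a numerical criterion. Write $|M|$ for the number of non-isomorphic indecomposable summands of $M$. Let $e_n(\Lambda)$ be the number, possibly infinite, of isomorphism classes of indecomposable \emph{Ext-injective} modules in $\PP_n(\Lambda)$, that is, of indecomposables in $\PP_n(\Lambda)\cap\PP_n(\Lambda)^\bot$. If $\tilt_n\Lambda$ has a minimal element, then $e_n(\Lambda)=|\Lambda|$. Our main result is that the converse holds for two steps beyond the range in which a minimal element is already known to exist.

\begin{theorem}[Theorem \ref{count}]\label{B}
Assume that $\tilt_k\Lambda$ has a minimal element, and let $k\le n\le k+2$. Then $e_n(\Lambda)\le|\Lambda|$, and equality holds if and only if $\tilt_n\Lambda$ has a minimal element. This applies to every algebra if $n\le2$, and to every quasi $(n-2)$-Gorenstein algebra if $n\ge2$.
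\end{theorem}

This rests on the following statement, which Bongartz \cite{B} proved in projective dimension at most one.

\begin{theorem}[Theorem \ref{three} and Corollary \ref{pdtwo}]\label{C}
Let $M$ be a self-orthogonal $\Lambda$-module with $\pd M\le2$. Then $|M|\le|\Lambda|$, and equality holds if and only if $M$ is tilting.
\end{theorem}

Bongartz's proof completes $M$ to a tilting module. Rickard and Schofield \cite{RS} showed that such a completion need not exist in projective dimension two, and the question whether tilting modules can be recognized by counting summands goes back to their work. Without a bound on the projective dimension the answer is negative: see Kalck \cite{Ka} for complexes, based on Krah's phantom category \cite{Kr}, and Chang and Tang \cite{CT} for modules. Instead of completing $M$, we construct a bounded t-structure for which $M$ is projective. When $|M|=|\Lambda|$, we show that its heart is a length category.

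Recall that $\Lambda$ is \emph{$k$-Gorenstein} if $\pd I^i(\Lambda)\le i$ for $i<k$, and \emph{Iwanaga-Gorenstein} if $\id_\Lambda\Lambda$ and $\id_{\Lambda^{\rm op}}\Lambda$ are finite. The following equivalence is proved in \cite[Corollary 5.5]{AR2} and \cite[Corollary 1.3]{IZ} for algebras that are $k$-Gorenstein for all $k$.

\begin{corollary}[Corollary \ref{symmetry}]\label{D}
If $n\ge2$ and $\Lambda$ is $(n-2)$-Gorenstein, then $\id_\Lambda\Lambda\le n$ if and only if $\id_{\Lambda^{\rm op}}\Lambda\le n$. In particular, every algebra of self-injective dimension at most two on one side is Iwanaga-Gorenstein.
\end{corollary}

The case of self-injective dimension at most one is classical; see the introduction of \cite{Sh}. A counterexample to Gorenstein symmetry in general has recently been announced by Enomoto, with a second proof by Tang, as reported in \cite{CH}.

Our last result shows that the range in Theorems \ref{B} and \ref{C} is optimal.

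\begin{theorem}[Corollary \ref{pdthree} and Theorem \ref{sharp}]\label{E}
Let $r\ge1$ and $k\ge0$.
\begin{enumerate}[\rm(1)]
\item There are an algebra $A$ with $|A|=16$ and a self-orthogonal $A$-module $M$ with $\pd M\le3$ and $|M|=r$ that is not tilting.
\item There is an algebra $\Lambda$ with $|\Lambda|=4k+17$ such that $\tilt_j\Lambda$ has a minimal element for all $j\le k$, while $e_n(\Lambda)\ge r$ for all $k+3\le n\le\infty$. If $r>4k+17$, then $\tilt_n\Lambda$ has no minimal element for these $n$.
\end{enumerate}
\end{theorem}

We do not decide whether the bound in Corollary \ref{D} is optimal, or whether one can have $e_3(\Lambda)$ exactly equal to $|\Lambda|$ without a minimal element in $\tilt_3\Lambda$.

Section 2 collects the background. Theorem \ref{A} is proved in Section 3, and Theorems \ref{B} and \ref{C} and Corollary \ref{D} in Section 4. Section 5 contains the examples.

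Throughout, $K$ is an algebraically closed field, $\DD=\Hom_K(-,K)$, and algebras are finite dimensional over $K$. Modules are finitely generated right modules unless stated otherwise. The symbols $\XX^\bot$ and ${}^\bot\XX$ refer to the vanishing of $\Ext^p$ for all $p>0$. Morphisms are composed from right to left.

\section{Preliminaries}

We use the following facts without further reference. Part (1) is standard tilting theory; see \cite[Section 5]{AR1} and \cite[Chapter III]{H}. Part (2) is \cite[Theorem 3.1 and Proposition 3.2]{IZ}.

\begin{theorem}\label{known}
Let $0\le n\le\infty$ and $T\in\tilt_n\Lambda$.
\begin{enumerate}[\rm(1)]
\item $T^\bot$ is covariantly finite, and $T^\bot\cap{}^\bot(T^\bot)=\add T$. Each $Y\in T^\bot$ occurs in an exact sequence $0\to Y'\to T'\to Y\to0$ with $T'\in\add T$ and $Y'\in T^\bot$. There is a derived equivalence between $\Lambda$ and $\End_\Lambda(T)$ that takes $T$ to $\End_\Lambda(T)$. In particular, $|T|=|\Lambda|$.
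\item The following are equivalent: $T$ is minimal in $\tilt_n\Lambda$; $T$ is the minimum; $T\in\PP_n(\Lambda)^\bot$; ${}^\bot(T^\bot)=\PP_n(\Lambda)$. In this case $\PP_n(\Lambda)\cap\PP_n(\Lambda)^\bot=\add T$. Such a module exists if and only if $\PP_n(\Lambda)$ is contravariantly finite.
\end{enumerate}
\end{theorem}

We write $\per\Lambda\subseteq\Db(\mod\Lambda)$ for the category of perfect complexes, and $\thick X$ for the thick subcategory generated by $X$. A perfect complex $X$ is \emph{presilting} if $\Hom(X,X[p])=0$ for all $p>0$. The next fact is well known.

\begin{lemma}\label{generate}
A self-orthogonal module $M$ with $\thick M=\per\Lambda$ is tilting.
\end{lemma}

\begin{proof}
We have $\thick M\simeq\mathsf{K}^{\rm b}(\add M)$. Hence $\Lambda$ is isomorphic to a bounded complex $M^\bullet$ over $\add M$ with radical differentials. If its lowest nonzero term is $M^{-p}$, then the projection $M^\bullet\to M^{-p}[p]$ is not null-homotopic, so $p\le0$. Thus $M^\bullet$ is a coresolution of $\Lambda$.
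\end{proof}

Let $\HH$ be the heart of a bounded t-structure and $(\TT,\FF)$ a torsion pair in $\HH$. By Happel, Reiten and Smal\o\ \cite[Chapter I, Section 2]{HRS}, the objects $Z$ that occur in a triangle
\[F[1]\to Z\to T\to F[2]\qquad(F\in\FF,\ T\in\TT)\]
form the heart of a bounded t-structure, called the \emph{tilt} of $\HH$. The triangle is a short exact sequence in this heart.

The following observation will give us chain conditions.

\begin{lemma}\label{stable}
Let $Z,Z_1,Z_2,\ldots\in\Db(\mod\Lambda)$. Assume that the cohomology of the $Z_m$ lies in a fixed finite range of degrees and has bounded total dimension.
\begin{enumerate}[\rm(1)]
\item Given morphisms $Z_1\to Z_2\to\cdots$ and compatible morphisms $f_m:Z_m\to Z$, there is an index $l$ such that every $f_m$ factors through $f_l$.
\item Given morphisms $\cdots\to Z_2\to Z_1$ and compatible morphisms $f_m:Z\to Z_m$, there is an index $l$ such that every $f_m$ factors through $f_l$.
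\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z_\infty$ be the homotopy colimit in the derived category of all modules, with structure maps $\iota_m:Z_m\to Z_\infty$. Choose $f:Z_\infty\to Z$ with $f\iota_m=f_m$ for all $m$. The cohomology $H^*(Z_\infty)=\varinjlim H^*(Z_m)$ is finite dimensional. So $Z_\infty$ is isomorphic to a right bounded complex of finitely generated projective modules. Since the $Z_m$ lie in a fixed range of degrees, $\Hom(Z_\infty,-)$ commutes with the coproduct $\bigoplus_mZ_m[p]$ for each $p$. Therefore
\[\Hom(Z_\infty,Z_\infty)=\varinjlim\Hom(Z_\infty,Z_m).\]
Thus $1=\iota_ls$ for some $l$ and some $s:Z_\infty\to Z_l$. Then $f_m=f\iota_ls\iota_m=f_ls\iota_m$.

(2) Apply $\DD$ and use (1) for $\Lambda^{\rm op}$.
\end{proof}

\section{Minimal tilting modules and the category $\YY_n(\Lambda)$}

In this section $n\ge0$ is an integer and $S=\Lambda/\rad\Lambda$. We first show that a minimal tilting module remains Ext-injective among infinitely generated modules. For $n=\infty$, compare Huisgen-Zimmermann and Smal\o\ \cite{HZS}.

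\begin{lemma}\label{big}
Let $T$ be minimal in $\tilt_n\Lambda$. Then $\Ext^1_\Lambda(M,T)=0$ for every module $M$ with $\pd M\le n$, finitely generated or not.
\end{lemma}

\begin{proof}
Let $\Add T$ consist of the summands of arbitrary direct sums of copies of $T$. It has no positive self-extensions, and every projective module has a finite coresolution in it. So $\mathsf{K}^{\rm b}(\Add T)$ embeds fully in the derived category, and $M$ is isomorphic to a complex $T^\bullet$ in its image. Since $\Add T$ is equivalent to the category of all projective $\End_\Lambda(T)$-modules, we may choose $T^\bullet$ minimal. Then no differential restricts to a split monomorphism on a nonzero summand. It suffices to show that $T^p=0$ for $p<0$.

Modules of projective dimension at most $n$ are closed under extensions and kernels of epimorphisms. By descending induction, all cycles and boundaries of $T^\bullet$ have projective dimension at most $n$. Hence so do the cokernels of its differentials.

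Suppose that the lowest nonzero term is $T^p$ with $p<0$. Then $T^p\to T^{p+1}$ is injective. Take a nonzero finitely generated summand $U$ of $T^p$. Its image lies in a finitely generated summand $T'$ of $T^{p+1}$. The module $T^{p+1}/U$ is an extension of $T^{p+1}/T^p$ by $T^p/U$, so its summand $T'/U$ belongs to $\PP_n(\Lambda)$. As $U\in\PP_n(\Lambda)^\bot$, the map $U\to T'$ splits. This contradicts minimality.
\end{proof}

The next proof uses iterated universal extensions, as in \cite{ET}.

\begin{proposition}\label{Yn}
If $T$ is minimal in $\tilt_n\Lambda$, then $T^\bot=\YY_n(\Lambda)$.
\end{proposition}

\begin{proof}
The category $\YY_n(\Lambda)$ is coresolving and lies in $\PP_n(\Lambda)^\bot\subseteq T^\bot$ \cite[Proposition 3.9]{IZ}.

We first show that $T\in\YY_n(\Lambda)$. Consider the left modules $U=\DD T$ and $W=\Omega^n\DD S$, and an exact sequence $0\to L_0\to P\to U\to0$ with $P$ projective. Construct universal extensions
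\[0\to L_i\to L_{i+1}\to W^{m_i}\to0,\]
so that each map $\Ext^1(W,L_i)\to\Ext^1(W,L_{i+1})$ is zero. For $L=\bigcup_iL_i$ we get $\Ext^{n+1}(\DD S,L)=0$. Thus $\id L\le n$, and so $\pd\DD L\le n$. By Lemma \ref{big},
\[\DD\DD\Ext^1(U,L)\simeq\DD\Tor_1(\DD L,U)\simeq\Ext^1(\DD L,T)=0.\]
Hence, for some $i$, the pushout of $0\to L_0\to P\to U\to0$ along $L_0\to L_i$ splits. This gives an exact sequence $0\to P\to L_i\oplus U\to L_i/L_0\to0$. Applying $\DD$, we see that $T$ is a summand of a module filtered by $\DD P$ and copies of $\Omega^{-n}S$.

Now let $Y_0\in T^\bot$, and choose exact sequences $0\to Y_{j+1}\to T_j\to Y_j\to0$ with $T_j\in\add T$. They yield exact sequences $0\to T_j\to Y_j\oplus I\to\Omega^{-1}Y_{j+1}\to0$ with $I$ injective. By the horseshoe lemma, $\Omega^{-j}Y_j$ is a summand of an extension of $\Omega^{-j-1}Y_{j+1}$ by $\Omega^{-j}T_j\in\YY_n(\Lambda)$. Since $\Omega^{-n}Y_n\in\YY_n(\Lambda)$, descending induction gives $Y_0\in\YY_n(\Lambda)$.
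\end{proof}

\begin{theorem}\label{test}
The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $\tilt_n\Lambda$ has a minimal element.
\item $C=\DD\Lambda\oplus\Omega^{-n}S$ has a right $\PP_n(\Lambda)$-approximation.
\item $\YY_n(\Lambda)$ is covariantly finite.
\end{enumerate}
If $T\to C$ is a minimal right $\PP_n(\Lambda)$-approximation, then $T$ is the minimum of $\tilt_n\Lambda$ and $T^\bot=\YY_n(\Lambda)$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3) follows from Proposition \ref{Yn}. (3)$\Rightarrow$(1) is \cite[Proposition 3.10]{IZ}, and (1)$\Rightarrow$(2) is contained in Theorem \ref{known}.

(2)$\Rightarrow$(1) Let $T\to C$ be a minimal approximation. It is surjective, and its kernel lies in $\PP_n(\Lambda)^\bot$ by Wakamatsu's lemma, because $\PP_n(\Lambda)$ is resolving. Since $C\in\PP_n(\Lambda)^\bot$, we get $T\in\PP_n(\Lambda)\cap\PP_n(\Lambda)^\bot$.

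Let $M\in\PP_n(\Lambda)$, and let $f:M\to T'$ be a left $(\add T)$-approximation. Every map $M\to C$ factors through $T$, hence through $f$. The summand $\DD\Lambda$ shows that $f$ is injective. The other summand shows that $\Ext^1(\Coker f,\Omega^{-n}S)=0$, so $\Coker f\in\PP_n(\Lambda)$.

Starting from $M_0=\Lambda$, we obtain exact sequences $0\to M_j\to T_j\to M_{j+1}\to0$ in $\PP_n(\Lambda)$ with $T_j\in\add T$. We have $\Ext^1(M_{n+1},M_n)\simeq\Ext^{n+1}(M_{n+1},\Lambda)=0$, and so $M_n\in\add T$. Thus $T$ is tilting. It is the minimum by Theorem \ref{known}, and Proposition \ref{Yn} applies.
\end{proof}

\section{A counting criterion for minimal tilting modules}

\subsection{Presilting complexes with three terms}

Let $B$ be an algebra and $X\in\per B$. For the heart $\HH$ of a bounded t-structure on $\Db(\mod B)$, we denote the cohomology functors by $H^p_\HH$, and we keep $H^p$ for ordinary cohomology. We say that $X$ has \emph{width at most $w$} over $\HH$ if
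\[\Hom(X,\HH[p])=0\quad\text{unless }0\le p\le w.\]
In this case $H^q_\HH(X)=0$ for $q>0$, since $X$ has a nonzero map to $H^q_\HH(X)[-q]$ for the top degree $q$. Hence
\begin{equation}\label{represent}
\Hom(X,Z)=\Hom(H^0_\HH(X),Z)\quad\text{for }Z\in\HH.
\end{equation}

For $w=1$ and $\HH=\mod B$, the torsion pair in the next lemma is familiar from two-term silting theory \cite{HKM,AIR}.

\begin{lemma}\label{step}
Let $X$ be presilting of width at most $w$ over $\HH$. Assume that $w=1$, or that $w=2$ and $\HH=\mod B$. Then $\FF=\{Z\in\HH\mid\Hom(X,Z)=0\}$ is the torsion-free class of a torsion pair $(\TT,\FF)$ in $\HH$, and $X$ has width at most $w-1$ over the tilt.
\end{lemma}

\begin{proof}
Put $M=H^0_\HH(X)$ and consider the truncation triangle $X'\to X\to M\to X'[1]$. We have $\Hom(X,X[w])=0$ and $\Hom(X,X'[w+1])=0$, so $\Hom(X,M[w])=0$. Let $\TT$ be the extension closure in $\HH$ of the quotients of objects of $\add M$. The functor $\Hom(X,-[w])$ is right exact on $\HH$, so it vanishes on $\TT$. Also $\Hom(\TT,\FF)=0$ by \eqref{represent}.

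If $\HH=\mod B$, then $(\TT,\FF)$ is the torsion pair generated by $M$. Let $w=1$ and $Z\in\HH$. The image $Z'$ of the evaluation map $\Hom(M,Z)\otimes_KM\to Z$ lies in $\TT$. It satisfies $\Hom(X,Z')=\Hom(X,Z)$ and $\Hom(X,Z'[1])=0$. Hence $Z/Z'\in\FF$, and again $(\TT,\FF)$ is a torsion pair.

Finally, both $\Hom(X,\TT[p])$ and $\Hom(X,\FF[1+p])$ vanish unless $0\le p\le w-1$.
\end{proof}

\begin{theorem}\label{three}
Let $X$ be a presilting complex of projective $B$-modules concentrated in degrees $-2,-1,0$. Let $X_1,\ldots,X_r$ be its non-isomorphic indecomposable summands in $\per B$.
\begin{enumerate}[\rm(1)]
\item The classes $[X_1],\ldots,[X_r]$ are linearly independent in $K_0(\per B)$. In particular, $r\le|B|$.
\item If $r=|B|$, then $\thick X=\per B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{step} twice. We obtain a tilt $\HH'$ of $\mod B$, and a tilt $\HH$ of $\HH'$ at a torsion pair $(\TT,\FF)$, such that
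\[\Hom(X,\HH[p])=0\quad\text{for }p\ne0.\]
Thus $\Hom(X,-)$ is exact on $\HH$, and for every $Y\in\Db(\mod B)$ there are isomorphisms of $\End(X)$-modules
\begin{equation}\label{projective}
\Hom(X,Y[p])\simeq\Hom(X,H^p_\HH(Y)).
\end{equation}
Objects of $\HH'$ have ordinary cohomology in degrees $-1,0$, and objects of $\HH$ in degrees $-2,-1,0$.

(1) Choose $X'\to X_i$ with $X'\in\add X$ such that the image of $\Hom(X,X')$ is the radical of $\Hom(X,X_i)$. Let $C_i$ be its cone. Since $\Hom(X,X'[1])=0$, the module $\Hom(X,C_i)$ is the simple top of $\Hom(X,X_i)$. By \eqref{projective}, the objects $V_i=H^0_\HH(C_i)$ satisfy
\begin{equation}\label{dual}
\dim\Hom(X_j,V_i)=\delta_{ij}.
\end{equation}
So the Euler form $\chi(Y,Z)=\sum_p(-1)^p\dim\Hom(Y,Z[p])$ satisfies $\chi(X_j,V_i)=\delta_{ij}$. This proves (1).

(2) Consider the Serre subcategory $\NN=\{Z\in\HH\mid\Hom(X,Z)=0\}$. We show in four steps that it is zero, and then conclude.

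\emph{Step 1. Each $Z\in\NN$ has $H^0(Z)=0$ and $\dim H^{-2}(Z)=\dim H^{-1}(Z)$.}
There is an exact sequence $0\to F[1]\to Z\to T\to0$ in $\HH$ with $F\in\FF$ and $T\in\TT$. Then $\Hom(X,T)=0$, so $T\in\TT\cap\FF=0$. Thus $Z\in\HH'[1]$ has cohomology only in degrees $-2$ and $-1$. By (1) and $r=|B|$, the class $[B]$ is a rational combination of the $[X_i]$. Hence $\chi(B,Z)=0$, which is the asserted equality.

\emph{Step 2. $\HH$ is noetherian.}
Let $Z_1\subseteq Z_2\subseteq\cdots$ be subobjects of $Z\in\HH$. The subspaces $\Hom(X,Z_m)$ of $\Hom(X,Z)$ are eventually constant. After omitting some terms and factoring out the first remaining one, we may assume that all $Z_m$ lie in $\NN$. The functor $H^{-2}$ is left exact on $\HH$, so Step 1 gives
\[\dim H^*(Z_m)=2\dim H^{-2}(Z_m)\le2\dim H^{-2}(Z).\]
The chain stabilizes by Lemma \ref{stable}(1).

\emph{Step 3. $\HH$ is artinian.}
Let $Z=Z_1\supseteq Z_2\supseteq\cdots$ be a chain in $\HH$. We may assume that $\Hom(X,Z_m)=\Hom(X,Z)$ for all $m$. Let $Z'$ be the sum of the images of all maps $H^0_\HH(X)\to Z$. By \eqref{represent}, $Z'$ is contained in every $Z_m$, and $Z/Z'\in\NN$. So we may assume that $Z\in\NN$. By Step 1, the functor $H^{-1}$ is right exact on $\NN$, and
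\[\dim H^*(Z/Z_m)=2\dim H^{-1}(Z/Z_m)\le2\dim H^{-1}(Z).\]
The chain stabilizes by Lemma \ref{stable}(2).

\emph{Step 4. $\NN=0$.}
By Steps 2 and 3, every object of $\HH$ has finite length. Since $K_0(\HH)\simeq K_0(\Db(\mod B))$, the category $\HH$ has exactly $|B|=r$ simple objects. By \eqref{dual}, each $V_i$ has exactly one composition factor outside $\NN$, and these $r$ factors are pairwise non-isomorphic. So $\NN$ contains no simple object.

\emph{Step 5. $B\in\thick X$.}
Put $Y_0=B[2]$, and let $Y_{m+1}$ be the cone of a right $(\add X[m])$-approximation of $Y_m$. By induction, $\Hom(X,Y_m[p])=0$ for $p>-m$. By \eqref{projective} and Step 4, $H^p_\HH(Y_m)=0$ for $p>-m$. Hence also $H^p(Y_m)=0$ for $p>-m$. In particular, the composite $B[2]=Y_0\to Y_3$ is zero. Its cone lies in $\thick X$ and has $B[3]$ as a summand.
\end{proof}

\begin{corollary}\label{pdtwo}
A self-orthogonal $\Lambda$-module $M$ with $\pd M\le2$ satisfies $|M|\le|\Lambda|$, with equality if and only if $M$ is tilting.
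\end{corollary}

\begin{proof}
Apply Theorem \ref{three} to a projective resolution of $M$, and use Lemma \ref{generate}.
\end{proof}

\subsection{Applications to Auslander-Gorenstein algebras}

We can now prove the main result.

\begin{theorem}\label{count}
Let $k\ge0$ be an integer such that $\tilt_k\Lambda$ has a minimal element, and let $k\le n\le k+2$. Then $e_n(\Lambda)\le|\Lambda|$, and equality holds if and only if $\tilt_n\Lambda$ has a minimal element. The hypothesis holds if $k=0$ or if $\Lambda$ is quasi $k$-Gorenstein.
\end{theorem}

\begin{proof}
Let $T$ be minimal in $\tilt_k\Lambda$, and let $E\in\PP_n(\Lambda)\cap\PP_n(\Lambda)^\bot$. Since $T\in\PP_n(\Lambda)$, we have $E\in T^\bot$. Hence there is an exact sequence
\[0\to T_2\to T_1\to T_0\to E\to0\]
with $T_0,T_1\in\add T$ and $T_2\in T^\bot$. Moreover $\Omega^2E\in\PP_k(\Lambda)={}^\bot(T^\bot)$. So for $Y\in T^\bot$ and $p>0$,
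\[\Ext^p(T_2,Y)\simeq\Ext^{p+2}(E,Y)\simeq\Ext^p(\Omega^2E,Y)=0.\]
Thus $T_2\in\add T$. The derived equivalence with $\End_\Lambda(T)$ therefore takes $E$ to a presilting complex with three terms.

By Theorem \ref{three}, $|E|\le|\Lambda|$. If equality holds, then $\thick E=\per\Lambda$, so $E$ is tilting by Lemma \ref{generate}. It is minimal in $\tilt_n\Lambda$ because $E\in\PP_n(\Lambda)^\bot$. The converse is contained in Theorem \ref{known}, and the last assertion is \cite[Theorem 1.1]{IZ}.
\end{proof}

\begin{corollary}\label{symmetry}
Let $n\ge2$.
\begin{enumerate}[\rm(1)]
\item If $\Lambda$ is quasi $(n-2)$-Gorenstein and $\id_{\Lambda^{\rm op}}\Lambda\le n$, then $\DD\Lambda$ is the minimum of $\tilt_n\Lambda$ and $\id_\Lambda\Lambda\le n$.
\item If $\Lambda$ is $(n-2)$-Gorenstein, then $\id_\Lambda\Lambda\le n$ if and only if $\id_{\Lambda^{\rm op}}\Lambda\le n$.
\end{enumerate}
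For $n=2$ the Gorenstein conditions are empty.
\end{corollary}

\begin{proof}
(1) The module $\DD\Lambda$ is Ext-injective in $\PP_n(\Lambda)$, and $|\DD\Lambda|=|\Lambda|$. By Theorem \ref{count}, it is the minimum of $\tilt_n\Lambda$. So $d=\id_\Lambda\Lambda$ is finite. As $\Ext^d(I^d(\Lambda),\Lambda)\ne0$, we get $d\le n$.

(2) Being $(n-2)$-Gorenstein is left-right symmetric \cite[Theorem 3.7]{FGR}, so (1) applies to both $\Lambda$ and $\Lambda^{\rm op}$.
\end{proof}

\section{Optimality of the range}

\subsection{Presilting complexes with four terms}

We present an algebra as a $K$-linear category whose objects are its indecomposable projective modules.

\begin{proposition}\label{four}
For every $r\ge1$ there are an algebra $B$ with four indecomposable projective modules $P_0,\ldots,P_3$ and pairwise non-isomorphic indecomposable complexes
\[X_i=(P_3\to P_2\to P_1\to P_0)\qquad(1\le i\le r),\]
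with $P_l$ in degree $-l$, such that $X=\bigoplus_iX_i$ is presilting.
\end{proposition}

\begin{proof}
We start with an algebra over which the $X_i$ have extensions only in degrees one and three, and then remove these extensions.

\emph{Step 1.} Let $G$ be the graded algebra with generators $a_i,b_i$ ($1\le i\le r$) of degree one and relations
\[a_i^2=b_i^2=a_ib_i+b_ia_i=0.\]
It is the free product of $r$ exterior algebras $E_i$. It has a basis consisting of the words in the letters $a_i$, $b_i$, $a_ib_i$ in which neighbouring letters have different indices.

Define $B''$ by $\Hom(P_l,P_{l'})=G_{l-l'}$ for $0\le l,l'\le3$. Let $X_i$ be the complex all of whose differentials are $a_i$. Since $G$ is a free left $K[a_j]/(a_j^2)$-module, $\Hom(P_l,X_j)$ has cohomology only in degree zero, where it is $(G/a_jG)_l$. Hence $\Hom(X_i,X_j[p])$ is the $p$-th cohomology of
\[(G/a_jG)_0\to(G/a_jG)_1\to(G/a_jG)_2\to(G/a_jG)_3,\]
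where the maps are right multiplication by $a_i$.

The basis of words shows that $G/a_jG$ is a free right $E_i$-module if $i\ne j$. If $i=j$, it is the direct sum of a free module and $E_i/a_iE_i=K\oplus Kb_i$. Therefore
\begin{equation}\label{low}
\dim\Hom(X_i,X_j)=\dim\Hom(X_i,X_j[1])=\delta_{ij},\qquad\Hom(X_i,X_j[2])=0.
\end{equation}
The space $\Hom(X_i,X_i[1])$ is spanned by the map $\beta_i$ all of whose components are $b_i$.

\emph{Step 2.} The Euler form $\chi(X_i,X_j)$ does not depend on $i$ and $j$. By \eqref{low}, neither does the dimension of
\[\Hom(X_i,X_j[3])=G_3/(a_jG_2+G_2a_i).\]
Since $K$ is infinite, the subspaces $a_jG_2+G_2a_i$ have a common complement $V$ in $G_3=\Hom(P_3,P_0)$. It is an ideal of $B''$, and we put $B'=B''/V$. In each Hom complex, passing to $B'$ just replaces the term of degree three by the image of the differential. So over $B'$ we still have \eqref{low}, and also $\Hom(X_i,X_j[3])=0$.

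\emph{Step 3.} For $1\le s\le r$, define linear forms on $G_1$ by
\[\varphi_s(a_i)=1-\delta_{si},\qquad\psi_s(a_i)=\delta_{si},\qquad\varphi_s(b_i)=\psi_s(b_i)=0.\]
Let $J_s$ be the vector space with a basis of six new morphisms
\[t_{s,l}:P_l\to P_l\ \ (l=0,1,2),\quad y_s:P_2\to P_1,\quad z_s:P_1\to P_0,\quad w_s:P_2\to P_0.\]
Put $J=\bigoplus_sJ_s$ and $B=B'\oplus J$. For $g:P_2\to P_1$ and $h:P_1\to P_0$ in $G_1$, set
\begin{gather*}
gt_{s,2}=\psi_s(g)y_s,\qquad t_{s,1}g=\varphi_s(g)y_s,\qquad hy_s=\varphi_s(h)w_s,\\
t_{s,0}h=\psi_s(h)z_s,\qquad ht_{s,1}=\varphi_s(h)z_s,\qquad z_sg=\varphi_s(g)w_s,\\
(hg)t_{s,2}=\varphi_s(h)\psi_s(g)w_s,\qquad t_{s,0}(hg)=\psi_s(h)\varphi_s(g)w_s.
\end{gather*}
The last line is well defined on $G_2$, because $\varphi_s(a_i)\psi_s(a_i)=0$ and both forms vanish on $b_i$. All other products of a new basis morphism with a morphism in $J$ or in $\rad B'$ are zero. Products within $B'$ are kept, with one change: the composite of $b_s:P_2\to P_1$ followed by $a_s:P_1\to P_0$ is now $a_sb_s+w_s$.

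To check associativity, consider three composable factors, each in $J$ or in $\rad B'$. If two of them lie in $J$, both bracketings vanish. If the source is $P_3$, both are computed in $B/J=B'$. The remaining products are $hgt_{s,2}$, $ht_{s,1}g$ and $t_{s,0}hg$, and for these the two bracketings agree by the formulas above. So $B$ is an algebra with $J^2=0$ and $B/J=B'$. The $X_i$ are complexes over $B$.

Fix $i$ and $j$. The Hom complexes from $X_i$ to $X_j$ over $B$ and $B'$ fit into an exact sequence
\[0\to\bigoplus_sC_s\to\Hom^\bullet_B(X_i,X_j)\to\Hom^\bullet_{B'}(X_i,X_j)\to0.\]
Here $C_s$ is $J_s$, placed in degrees $0,1,2$, with differential
\begin{gather*}
t_{s,2}\mapsto\psi_s(a_j)y_s,\qquad t_{s,1}\mapsto\varphi_s(a_j)z_s-\varphi_s(a_i)y_s,\qquad t_{s,0}\mapsto-\psi_s(a_i)z_s,\\
y_s\mapsto\varphi_s(a_j)w_s,\qquad z_s\mapsto\varphi_s(a_i)w_s.
\end{gather*}
There are four cases.
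\[\begin{array}{c|c|c}
&\text{basis of the $1$-cocycles}&H^2(C_s)\\ \hline
s\ne i,j&z_s-y_s&0\\
s=j\ne i&y_s&0\\
s=i\ne j&z_s&0\\
s=i=j&y_s,\ z_s&Kw_s
\end{array}\]
In each case the $1$-cocycles are coboundaries, so $H^1(C_s)=0$. For $i=j$, the connecting homomorphism takes $\beta_i$ to $w_i$, by the modified product. Thus the connecting homomorphism
\[H^1\Hom^\bullet_{B'}(X_i,X_j)\to\bigoplus_sH^2(C_s)\]
is bijective for all $i,j$. The long exact sequence gives $\Hom(X_i,X_j[p])=0$ over $B$ for all $p>0$.

Over $B'$, the only chain maps between the $X_i$ are scalar multiples of identities. Since $J^2=0$ and the differentials are radical, the $X_i$ are indecomposable and pairwise non-isomorphic in $\per B$.
\end{proof}

\subsection{From complexes to Ext-injective modules}

We use the standard interpretation of complexes as modules; compare \cite[Section 1]{HHZ}. Fix $B$ and $X$ as in Proposition \ref{four}, and let $k\ge0$ and $m=k+3$. Let $A$ be the tensor product of $B$ with the radical square zero algebra of the linearly oriented quiver with $m+1$ vertices. Then $|A|=4k+16$, and $\mod A$ is the category of complexes of $B$-modules in degrees $-m,\ldots,0$. The regular module is $B\oplus\Delta$. Here $B$ is placed in degree zero, and $\Delta$ is the sum of the complexes $B\xrightarrow{1}B$ in the $m$ possible positions.

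If $Y,Y'\in\mod A$ and the terms of $Y$ are projective over $B$, then
\begin{equation}\label{complexes}
\pd_AY\le m\quad\text{and}\quad\Ext^p_A(Y,Y')\simeq\Hom_{\Db(\mod B)}(Y,Y'[p])\quad(p>0).
\end{equation}
Indeed, take the exact sequences $0\to Y[-p]\to\operatorname{cone}(1_{Y[-p]})\to Y[1-p]\to0$ for $p\ge1$, and delete their terms of positive degree. The middle terms become projective $A$-modules, and the sequences splice to a projective resolution of $Y$ of length at most $m$. So $\Ext^p_A(Y,Y')$ consists of the chain maps $Y[-p]\to Y'$ modulo the null-homotopic ones.

\begin{corollary}\label{pdthree}
For $k=0$ we have $|A|=16$, and $X$ is a self-orthogonal $A$-module with $\pd_AX\le3$ and $|X|=r$ that is not tilting.
\end{corollary}

\begin{proof}
Use \eqref{complexes}. The module is not tilting because all $X_i$ have the same class in $K_0(\per A)$.
\end{proof}

The next lemma turns an orthogonality condition into finiteness of projective dimension.

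\begin{lemma}\label{realize}
Let $N\in\mod A$. There are an algebra $\Lambda$, a fully faithful functor $F:\mod A\to\mod\Lambda$ and an indecomposable projective $\Lambda$-module $Q$ with the following properties.
\begin{enumerate}[\rm(1)]
\item $\Lambda=FA\oplus Q$, and $F$ is exact on ${}^\bot N$.
\item For $Y\in{}^\bot N$ and $Y'\in\mod A$, we have $\pd FY=\pd Y$ and $\Ext^p_\Lambda(FY,FY'\oplus Q)\simeq\Ext^p_A(Y,Y')$ for all $p$.
\item Every module in $\PP_\infty(\Lambda)$ has the form $FY\oplus Q^s$ with $Y\in{}^\bot N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=K[\varepsilon]/(\varepsilon^2)$, and regard $\DD N$ as an $(A,L)$-bimodule on which $\varepsilon$ acts as zero. Put
\[\Lambda=\begin{pmatrix}A&\DD N\\0&L\end{pmatrix},\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad F=-\otimes_Ae\Lambda,\qquad Q=(1-e)\Lambda.\]
Since $\Tor^A_p(Y,\DD N)\simeq\DD\Ext^p_A(Y,N)$, the functor $F$ preserves projective resolutions of modules in ${}^\bot N$. Also $(FY)e=Y$ and $Qe=0$. Adjunction now gives full faithfulness, (1) and (2).

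Let $R_\bullet$ be a finite projective resolution of a $\Lambda$-module $Z$, and put $Y=Ze$. The subcomplex $R_\bullet e\Lambda$ represents $Y\otimes^{\mathbf L}_Ae\Lambda$, and the quotient has its terms in $\add Q$. So the cone $C$ of
\[Y\otimes^{\mathbf L}_A\DD N\to Z(1-e)\]
is a perfect complex of $L$-modules. The source is a direct sum of shifts of the simple $L$-module $K$. The map vanishes on the summands $\Tor^A_p(Y,\DD N)[p]$ with $p>0$, and on the kernel of $Y\otimes_A\DD N\to Z(1-e)$. After a shift, all of these are therefore summands of $C$. As $K$ is not perfect over $L$, they are zero.

Thus $Y\in{}^\bot N$, and $FY\to Z$ is injective. Its cokernel is an $L$-module of finite projective dimension, and hence lies in $\add Q$. This proves (3).
\end{proof}

\begin{theorem}\label{sharp}
For all $r\ge1$ and $k\ge0$, there is an algebra $\Lambda$ with $|\Lambda|=4k+17$ and the following properties.
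\begin{enumerate}[\rm(1)]
\item $\tilt_j\Lambda$ has a minimal element for $0\le j\le k$.
\item $e_n(\Lambda)\ge r$ for $k+3\le n\le\infty$. If $r>4k+17$, then $\tilt_n\Lambda$ has no minimal element for these $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Regard $M=X[k]$ as an $A$-module, and put $S=B/\rad B$. For $-m\le q\le0$, let $S^{(q)}$ be the complex $S\xrightarrow{1}S$ in degrees $q-1$ and $q$, where the first term is omitted if $q=-m$. By adjunction, $\Ext^p_A(Y,S^{(q)})\simeq\Ext^p_B(Y^q,S)$. Put $N=M\oplus\bigoplus_qS^{(q)}$. By \eqref{complexes}, ${}^\bot N$ consists of the complexes $Y$ with projective terms such that $\Hom(Y,M[p])=0$ for all $p>0$. Let $\Lambda$, $F$ and $Q$ be given by Lemma \ref{realize}. Then $|\Lambda|=|A|+1=4k+17$.

(1) For $0\le j\le k$, the $A$-module $T_j=B[j]\oplus\Delta$ lies in ${}^\bot N$. There are exact sequences $0\to B[i]\to\Delta_i\to B[i+1]\to0$ for $0\le i<j$, with $\Delta_i\in\add\Delta$. They show that $\pd T_j\le j$ and that $A$ has a finite coresolution in $\add T_j$. This coresolution stays exact under $F$. For $Y\in{}^\bot N$ with $\pd Y\le j$ and for $p>0$, \eqref{complexes} gives
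\[\Ext^p_A(Y,T_j)\simeq\Hom(Y,B[j+p])\simeq\Ext^{j+p}_A(Y,B)=0.\]
By Lemma \ref{realize}, $FT_j\oplus Q$ is a tilting module in $\PP_j(\Lambda)\cap\PP_j(\Lambda)^\bot$. It is therefore minimal in $\tilt_j\Lambda$.

(2) Since $X$ is presilting, $M\in{}^\bot N$. By Lemma \ref{realize}, $FM$ lies in $\PP_{k+3}(\Lambda)\cap\PP_\infty(\Lambda)^\bot$, and $|FM|=r$. Hence $e_n(\Lambda)\ge r$. If $\tilt_n\Lambda$ has a minimal element, then $e_n(\Lambda)=|\Lambda|$, so $r\le4k+17$.
\end{proof}

\end{document}
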